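\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Average degree in powers of Eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The $k$th power $D^k$ of a digraph $D$ has an edge from $u$ to $v \neq u$ whenever $D$ has a directed path of length at most $k$ from $u$ to $v$. A conjecture attributed to Seymour and Jackson asserts that squaring an Eulerian oriented graph at least doubles its number of edges. We prove this asymptotically in the girth: if $D$ is Eulerian and has no directed cycle of length less than $g$, then $e(D^2) \ge (2 - \frac{2}{g})e(D)$. More generally, every digraph with no such cycle satisfies
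\[ e(D^2) \ge \left(1 - \tfrac{1}{g}\right) \sum_{v} \min\{ 2d^+(v),\, 2d^-(v)+1 \}. \]
Thomass\'e conjectured that for oriented graphs the factor $1 - \frac{1}{g}$ can be omitted. We prove his conjecture for acyclic digraphs, for their circular analogues, and for tournaments. We also show that $e(D^k)$ is at least a constant multiple of $k\,e(D)$ whenever $D$ is Eulerian with girth greater than $k$.
\end{abstract}

\section{Introduction}

All digraphs in this paper are finite and have no loops or parallel edges. We write $e(D)$ for the number of edges of a digraph $D$, and $d^+(v)$ and $d^-(v)$ for the outdegree and indegree of a vertex $v$. The \emph{girth} of $D$ is the length of a shortest directed cycle, and is infinite if $D$ is acyclic. An \emph{oriented graph} is a digraph of girth at least $3$, and $D$ is \emph{Eulerian} if $d^+(v) = d^-(v)$ for every $v$. The $k$th power $D^k$ is the digraph on $V(D)$ with an edge from $u$ to $v \neq u$ whenever $D$ has a directed path of length at most $k$ from $u$ to $v$.

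The Cauchy--Davenport theorem says that the powers of a Cayley digraph of prime order satisfy $e(D^k) \ge k\,e(D)$ until they become complete. Hegarty \cite{He} asked how much of this growth survives without the group. For undirected graphs, sharp answers were given by DeVos and Thomass\'e \cite{DT}, by DeVos, McDonald and Scheide \cite{DMS}, and by Pokrovskiy \cite{Po2}. These results concern $k \ge 3$, since the square of a connected regular graph may have hardly any new edges. For oriented graphs, on the other hand, the square is expected to grow by the full Cauchy--Davenport factor. The following conjecture is attributed to Seymour and/or Jackson in Sullivan's survey \cite{Su}.

\begin{conjecture}\label{conj:SJ}
Every Eulerian oriented graph $D$ satisfies $e(D^2) \ge 2e(D)$.
\end{conjecture}

Pokrovskiy \cite{Po1} singled this out as a true generalization of the Cauchy--Davenport bound, and its regular case is the conjecture posed in \cite{DT}. It is an averaged form of Seymour's second neighbourhood conjecture, which asserts that in every oriented graph the outdegree of some vertex at least doubles on squaring. The latter was proved for tournaments by Fisher \cite{Fi}, and recently in general by OpenAI \cite{OAI} (see \cite{BCCT} for a short proof). However, the existence of one such vertex says nothing about the average. Pokrovskiy \cite{Po1} observed that $e(D^2) \ge \frac{3}{2}e(D)$ for oriented graphs with constant outdegree, and his argument extends to Eulerian oriented graphs by the AM--GM inequality. We know of no earlier constant better than $\frac{3}{2}$ for Eulerian digraphs, however large a fixed girth is assumed.

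Thomass\'e proposed an extension of Conjecture \ref{conj:SJ} to all oriented graphs. To state it, set
\[ \theta(D) = \sum_{v \in V(D)} \min\{ 2d^+(v),\, 2d^-(v)+1 \}. \]
Equivalently, $\theta(D) = 2e(D) - \sum_v |d^+(v) - d^-(v)| + |\{v : d^+(v) > d^-(v)\}|$, which is the form used in \cite[Section 6.8]{Su}. If $D$ is Eulerian, then $\theta(D) = 2e(D)$.

\begin{conjecture}\label{conj:T}
Every oriented graph $D$ satisfies $e(D^2) \ge \theta(D)$.
\end{conjecture}

Our main result proves both conjectures up to a factor which tends to $1$ with the girth. The factor does not depend on the order or on the degrees of the digraph.

\begin{theorem}\label{thm:main}
If $g \ge 2$ and $D$ is a digraph with girth at least $g$, then
\[ e(D^2) \ge \left(1 - \tfrac{1}{g}\right)\theta(D). \]
In particular, if $D$ is Eulerian, then $e(D^2) \ge (2 - \frac{2}{g})e(D)$.
\end{theorem}

We also obtain the exact inequality in three cases. Call a digraph \emph{circular} if its vertices can be placed at distinct points of a circle so that every edge advances clockwise by less than half a turn.

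\begin{theorem}\label{thm:exact}
If $D$ is acyclic, circular, or a tournament, then $e(D^2) \ge \theta(D)$.
\end{theorem}

For higher powers we prove the Cauchy--Davenport bound up to a constant factor.

\begin{theorem}\label{thm:powerk}
There is a constant $c > 0$ such that, for every $k \ge 1$, every Eulerian digraph $D$ with girth greater than $k$ satisfies $e(D^k) \ge c\,k\,e(D)$.
\end{theorem}

These three theorems are proved in Sections 2, 3 and 4, respectively. We do not settle Conjectures \ref{conj:SJ} and \ref{conj:T} in full, and for Eulerian digraphs Theorem \ref{thm:main} improves on the constant $\frac{3}{2}$ only when $g \ge 5$.

The leading constant in Theorem \ref{thm:main} is best possible. Indeed, if $n > 2d$, then the Cayley digraph of $\mathbb{Z}_n$ generated by $\{1, \ldots, d\}$ has $e(D^2) = 2e(D)$ and girth $\lceil n/d \rceil$. These digraphs are circular, and together with the transitive tournaments they show that each case of Theorem \ref{thm:exact} is tight. At the other extreme, complete digraphs give equality in Theorem \ref{thm:main} for $g=2$.

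The difficulty in Theorem \ref{thm:main} comes from unequal degrees. In a regular digraph of large girth, each outneighbourhood contains a vertex which sends few edges into that set, so the outdegree of every vertex nearly doubles. Nothing like this holds for Eulerian digraphs. If we replace every second vertex of a long even directed cycle by an independent set of size $d$, then the remaining vertices have outdegree $d$ in $D$ and only $d+1$ in $D^2$. Our proof does not count vertex by vertex. Instead it treats $e(D^2) + |V(D)|$ as the dimension of a space of matrices and cuts this space down by generic hyperplanes.

In fact, the Eulerian problem already contains the general one. In an appendix we embed an arbitrary oriented graph in an Eulerian one, and deduce that Conjecture \ref{conj:SJ} is equivalent to the assertion that
\begin{equation}\label{eq:min}
e(D^2) \ge 2\sum_{v \in V(D)} \min\{d^+(v), d^-(v)\}
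\end{equation}
for every oriented graph $D$. The same construction gives Eulerian digraphs of arbitrarily large girth with $e(D^k) \le (\frac{8k+2}{9} + o(1))\,e(D)$. Hence the constant in Theorem \ref{thm:powerk} cannot exceed $\frac{8}{9}$, and the inequality $e(D^k) \ge k\,e(D)$ fails for every $k \ge 3$, even when the girth is large.

Finally, let us return to sumsets. If $A$ is a finite set of integers with least element $0$, then joining $x$ to $x+a$ for every $a \in A \setminus \{0\}$ defines an acyclic digraph on any interval of integers. Applying Theorem \ref{thm:exact} to longer and longer intervals gives $|A+A| \ge 2|A|-1$. So the acyclic case is a version of this classical inequality with no symmetry or regularity assumed.

\section{Proof of Theorem \ref{thm:main}}

The girth enters the proof only through the following result of Aharoni, Berger, Chudnovsky, Guo and Zerbib \cite{ABCGZ}. We include their short argument for completeness.

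\begin{lemma}\label{lem:cycle}
Every nonempty digraph $D$ with no vertex of outdegree $0$ has a directed cycle of length at most $2\sum_{v} \frac{1}{d^+(v)+1}$.
\end{lemma}

\noindent{\it Proof:} Write $\varphi(D) = \sum_{v} \frac{1}{d^+(v)+1}$ and let $D$ be a counterexample with the fewest vertices. For each vertex $v$ set
\[ \Delta(v) = \varphi(D-v) - \varphi(D) = \sum_{u \,:\, uv \in E(D)} \frac{1}{d^+(u)(d^+(u)+1)} - \frac{1}{d^+(v)+1}, \]
and note that $\sum_v \Delta(v) = 0$. If $D-v$ has no vertex of outdegree $0$, then $\Delta(v) > 0$ by minimality. Otherwise $v$ has an inneighbour of outdegree $1$, so $\Delta(v) \ge \frac{1}{2} - \frac{1}{d^+(v)+1} \ge 0$. Thus every $\Delta(v)$ is zero, and every vertex has outdegree $1$. But then $2\varphi(D) = |V(D)|$, and any directed cycle of $D$ is short enough.
\quad\quad$\Box$

\bigskip

For the rest of this section $V$ is a set of size $n$. For $S \subseteq V$ we regard $\R^S$ as the subspace of vectors in $\R^V$ which vanish outside $S$. Fix $h_1, \ldots, h_n \in \R^V$ whose $n^2$ coordinates are algebraically independent over $\mathbb{Q}$, and for $0 \le j \le n$ define
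\[ F_j = \{ x \in \R^V : h_1^{\top}x = \cdots = h_j^{\top}x = 0 \}. \]
Every square submatrix of the matrix with rows $h_1, \ldots, h_n$ is nonsingular, so
\begin{equation}\label{eq:dim}
\dim (\R^S \cap F_j) = \max\{0, |S| - j\}.
\end{equation}
The next lemma is a form of Whiteley's theorem on liftings of generic pictures \cite{Wh}. We give a direct proof.

\begin{lemma}\label{lem:rank}
Let $0 \le j \le n$ and let $(S_v)_{v \in X}$ be a finite family of subsets of $V$. If $|\bigcup_{v \in Y} S_v| \ge |Y| + j$ for every nonempty $Y \subseteq X$, then
\[ \dim \sum_{v \in X} (\R^{S_v} \cap F_j) \ge |X|. \]
\end{lemma}

\noindent{\it Proof:} We may assume that $X \neq \emptyset$ and $j \ge 1$. Order $V$, and for a real $j \times V$ matrix $H$ let $H[J]$ denote the submatrix with column set $J$. Call $H$ \emph{uniform} if $\det H[J] \neq 0$ whenever $|J| = j$. For $J = \{w_0 < \cdots < w_j\}$, let $c_J \in \R^J$ have entry $(-1)^i \det H[J \setminus \{w_i\}]$ at $w_i$, so that $Hc_J = 0$. If $H$ is uniform, then $\R^{S_v} \cap \ker H$ is spanned by the vectors $c_J$ with $J \subseteq S_v$: this space has dimension $|S_v| - j$, and the sets $J$ containing a fixed $j$-subset of $S_v$ already give that many independent vectors. Hence, for uniform $H$, the number
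\[ r(H) = \dim \sum_{v \in X} (\R^{S_v} \cap \ker H) \]
is the rank of a matrix whose entries are fixed integer polynomials in the entries of $H$. This rank is largest when the entries of $H$ are algebraically independent, so it suffices to find one uniform $H$ with $r(H) \ge |X|$.

Let $A$ be an $X \times V$ matrix with algebraically independent entries in the positions $(v,w)$ with $w \in S_v$, and zeros elsewhere. Let $J \subseteq V$ have size $j$. By Hall's theorem the sets $S_v \setminus J$ have distinct representatives, so the columns of $A$ outside $J$ have rank $|X|$. It follows that every choice of values on $J$ extends to a vector in $\ker A$. Therefore $\det H[J]$ is a nonzero polynomial on the vector space of $j \times V$ matrices $H$ with all rows in $\ker A$. This holds for each $J$, so that space contains a uniform matrix $H$. Now row $v$ of $A$ lies in $\R^{S_v} \cap \ker H$, and the rows of $A$ are independent. Thus $r(H) \ge |X|$.
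\quad\quad$\Box$

\bigskip

Now let $D$ be a digraph on $V$. We write $N^+[v]$ for the set consisting of $v$ and its outneighbours, and $N^+[Y] = \bigcup_{v \in Y} N^+[v]$. The set $N^-[v]$ is defined likewise. Put
\[ O_j(v) = \R^{N^+[v]} \cap F_j \qquad \mbox{and} \qquad I_j(v) = \R^{N^-[v]} \cap F_j. \]
By (\ref{eq:dim}), the space $O_j(v)$ is nonzero exactly when $d^+(v) \ge j$. When the girth is large, the nonzero spaces contribute nearly one dimension each to their sum.

\begin{lemma}\label{lem:span}
Let $D$ have girth at least $g$, let $0 \le j \le n$, and let $X \subseteq V$ be a set of vertices of outdegree at least $j$. Then
\[ \dim \sum_{v \in X} O_j(v) \ge \sum_{v \in X} \left( 1 - \frac{2j}{g(d^+(v)+1)} \right). \]
\end{lemma}

\noindent{\it Proof:} Set $f(Y) = |N^+[Y]| - |Y|$, and note that $f$ is nonnegative and submodular. Choose a maximal set $X' \subseteq X$ such that $f(Y) \ge j$ for every nonempty $Y \subseteq X'$. By Lemma \ref{lem:rank}, the dimension in question is at least $|X'|$, so our task is to bound $|X \setminus X'|$. Call a nonempty set $Z \subseteq X'$ \emph{tight} if $f(Z) = j$, and let $Z_1, \ldots, Z_m$ be the maximal tight sets.

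\bigskip

\noindent{(1)} The sets $Z_1, \ldots, Z_m$ are pairwise disjoint.

\smallskip

If two tight sets $Z$ and $Z'$ meet, then $f(Z \cup Z') + f(Z \cap Z') \le 2j$ and both terms are at least $j$. So $Z \cup Z'$ is tight.

\bigskip

\noindent{(2)} Every $v \in X \setminus X'$ satisfies $N^+[v] \subseteq N^+[Z_i]$ for some $i$.

\smallskip

By the maximality of $X'$ there is a set $Z \subseteq X'$ with $f(Z \cup \{v\}) < j$. It is nonempty because $f(\{v\}) = d^+(v) \ge j$, and so $f(Z) \ge j$. Since
\[ f(Z \cup \{v\}) = f(Z) - 1 + |N^+[v] \setminus N^+[Z]|, \]
the set $Z$ is tight and $N^+[v] \subseteq N^+[Z]$.

\bigskip

Assign each $v \in X \setminus X'$ to one index $i$ as in (2). Let $c_i$ be the number of vertices assigned to $i$, and let $Y_i$ consist of $Z_i$ and these vertices. The sets $Y_i$ are disjoint and $f(Y_i) = j - c_i$. In particular, $c_i \le j$.

\bigskip

\noindent{(3)} $\displaystyle c_i \le \frac{2j}{g} \sum_{v \in Y_i} \frac{1}{d^+(v)+1}$ for every $i$.

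\smallskip

We may assume that $c_i \ge 1$. For $v \in Y_i$, let $k(v)$ be the number of outneighbours of $v$ in $Y_i$. Then $k(v) \ge d^+(v) - (j - c_i) \ge 1$, and since $d^+(v) \ge j$ we have
\[ \frac{k(v)+1}{d^+(v)+1} \ge 1 - \frac{j - c_i}{d^+(v)+1} \ge \frac{c_i}{j}. \]
Applying Lemma \ref{lem:cycle} to the subdigraph induced by $Y_i$ gives
\[ g \le 2 \sum_{v \in Y_i} \frac{1}{k(v)+1} \le \frac{2j}{c_i} \sum_{v \in Y_i} \frac{1}{d^+(v)+1}, \]
which proves (3).

\bigskip

Since $|X'| = |X| - \sum_i c_i$, the lemma follows by summing (3).
\quad\quad$\Box$

\bigskip

Reversing all edges gives the same statement for the spaces $I_j(v)$, with indegrees in place of outdegrees. We can now prove the main theorem. Bounding the dimension of a product of linear spaces by successive hyperplane sections is a classical idea from algebraic geometry, going back to Castelnuovo. Generic flags on the two sides of a bipartite graph are also used in the bipartite rigidity theory of Kalai, Nevo and Novik \cite{KNN}.

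\begin{theorem}
If $g \ge 2$ and $D$ has girth at least $g$, then $e(D^2) \ge (1 - \frac{1}{g})\theta(D)$.
\end{theorem}

\noindent{\it Proof:} For $0 \le i,j \le n$, define a space of $V \times V$ matrices by
\[ T_{i,j} = \mathrm{span}\{\, xy^{\top} : v \in V,\ x \in I_i(v),\ y \in O_j(v) \,\}. \]
We shall bound the drop in dimension at each step of the chain
\[ T_{0,0} \supseteq T_{0,1} \supseteq T_{1,1} \supseteq T_{1,2} \supseteq \cdots \supseteq T_{n,n}. \]
For each vertex $v$ set
\[ \alpha(v) = \min\{d^+(v), d^-(v)\} \qquad \mbox{and} \qquad \beta(v) = \min\{d^+(v), d^-(v)+1\}. \]
Both numbers are at most $n-1$, and $\theta(D) = \sum_v (\alpha(v) + \beta(v))$.

\bigskip

\noindent{(1)} $\dim T_{0,0} = e(D^2) + n$.

\smallskip

The space $T_{0,0}$ is spanned by the matrix units in those positions $(u,w)$ for which some $v$ has $u \in N^-[v]$ and $w \in N^+[v]$. These are the $n$ diagonal positions and the edges of $D^2$.

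\bigskip

\noindent{(2)} For $0 \le j \le n-1$,
\[ \dim T_{j,j} - \dim T_{j,j+1} \ge \sum_{v \,:\, \alpha(v) \ge j} \left( 1 - \frac{2j}{g(d^-(v)+1)} \right). \]

Consider the linear map $T_{j,j} \to \R^V$ given by $M \mapsto Mh_{j+1}$. Its kernel contains $T_{j,j+1}$, so the left side is at least the dimension of its image. If $\alpha(v) \ge j$, then $\dim O_j(v) = \dim O_{j+1}(v) + 1$, so there is a vector $y \in O_j(v)$ with $y^{\top}h_{j+1} = 1$. Our map sends $xy^{\top}$ to $x$ for every $x \in I_j(v)$. Hence the image contains $I_j(v)$ for every $v$ with $\alpha(v) \ge j$, and the claim follows from Lemma \ref{lem:span} for the reversed digraph.

\bigskip

\noindent{(3)} For $1 \le j \le n$,
\[ \dim T_{j-1,j} - \dim T_{j,j} \ge \sum_{v \,:\, \beta(v) \ge j} \left( 1 - \frac{2j}{g(d^+(v)+1)} \right). \]

This time consider the map $T_{j-1,j} \to \R^V$ given by $M \mapsto M^{\top}h_j$, whose kernel contains $T_{j,j}$. If $\beta(v) \ge j$, then $d^-(v) \ge j-1$, so there is a vector $x \in I_{j-1}(v)$ with $x^{\top}h_j = 1$. Hence the image contains $O_j(v)$. All of these vertices have outdegree at least $j$, and Lemma \ref{lem:span} gives the claim.

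\bigskip

We now add up (2) and (3) over all $j$, and collect the terms belonging to each vertex. Using (1) in the first line, and $\alpha(v) \le d^-(v)$ and $\beta(v) \le d^+(v)$ in the last, we find
\begin{align*}
e(D^2) + n
 &\ge \sum_{v \in V} \left[ \sum_{j=0}^{\alpha(v)} \left( 1 - \frac{2j}{g(d^-(v)+1)} \right) + \sum_{j=1}^{\beta(v)} \left( 1 - \frac{2j}{g(d^+(v)+1)} \right) \right] \\
 &= \sum_{v \in V} \left[ 1 + \alpha(v) - \frac{\alpha(v)(\alpha(v)+1)}{g(d^-(v)+1)} + \beta(v) - \frac{\beta(v)(\beta(v)+1)}{g(d^+(v)+1)} \right] \\
 &\ge n + \left(1 - \tfrac{1}{g}\right) \sum_{v \in V} (\alpha(v) + \beta(v)),
\end{align*}
which is the required bound.
\quad\quad$\Box$

\section{Circular Digraphs and Tournaments}

The first two cases of Theorem \ref{thm:exact} follow quickly from Theorem \ref{thm:main}.

\begin{theorem}
If $D$ is acyclic or circular, then $e(D^2) \ge \theta(D)$.
\end{theorem}

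\noindent{\it Proof:} If $D$ is acyclic, we let $g$ tend to infinity in Theorem \ref{thm:main}. If $D$ is circular, we unroll the circle. Choose distinct numbers $p(v) \in [0,1)$ so that $p(v) - p(u)$ lies in $(0,\frac{1}{2})$ modulo $1$ for every edge $uv$. For $N \ge 3$, let $D_N$ have as its vertices the numbers $p(v) + i$ with $v \in V(D)$ and $i \in \{1, \ldots, N\}$, and call $p(v)+i$ a \emph{copy} of $v$. Join a copy $x$ of $u$ to a copy $y$ of $v$ if $uv \in E(D)$ and $0 < y - x < \frac{1}{2}$.

The digraph $D_N$ is acyclic. For $1 < i < N$, the vertex $p(v)+i$ has the same indegree and outdegree as $v$, so $\theta(D_N) \ge (N-2)\theta(D)$. Suppose that $D_N^2$ has an edge from a copy $x$ of $u$ to a copy $y$ of $v$. Then $0 < y-x < 1$, so $u \neq v$, the pair $uv$ is an edge of $D^2$, and $y$ is determined by $x$ and $v$. Therefore
\[ N e(D^2) \ge e(D_N^2) \ge \theta(D_N) \ge (N-2)\theta(D), \]
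and we finish by letting $N$ tend to infinity.
\quad\quad$\Box$

\bigskip

Tournaments need a different argument. As in Fisher's proof of Dean's conjecture \cite{Fi}, we average over a carefully chosen probability distribution and use skew-symmetry. However, we need a conclusion for every subset of the vertices, and this leads to a different distribution from his.

\begin{theorem}
If $D$ is a tournament, then $e(D^2) \ge \theta(D)$.
\end{theorem}

\noindent{\it Proof:} Set $K(u,v) = 1$ and $K(v,u) = -1$ for every edge $uv$, and set $K(v,v) = 0$. Let $s(v) = \sum_w K(v,w) = d^+(v) - d^-(v)$. Write $u \succ v$ if $uv$ is an edge and there is no directed path of length $2$ from $v$ to $u$. For distinct $u$ and $v$, this holds exactly when $K(u,w) \ge K(v,w)$ for every $w$. So $\succ$ is a strict partial order, and we let $P$ be its number of comparable pairs. Define
\[ b(v) = \begin{cases} s(v) - 1 & \mbox{if $s(v) > 0$,} \\ -s(v) & \mbox{otherwise.} \end{cases} \]
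Then $e(D^2) = 2e(D) - P$ and $\theta(D) = 2e(D) - \sum_v b(v)$, so we must prove that $P \le \sum_v b(v)$. We show that every nonempty set $X \subseteq V(D)$ contains a vertex $v$ which is comparable with at most $b(v)$ other vertices of $X$. Removing such vertices one at a time, with $\succ$ and $b$ always computed in $D$, then gives the result.

Fix $X$. For $x \in X$, let $U_x = \{u \in X : u \succeq x\}$, let $\ell(x)$ be the number of $y \in X$ with $y \prec x$, and let $t(x) = \sum_{w \notin X} K(x,w)$. Let $\bar{t}$ be the average of $t$ over $X$. Choose a probability distribution $q$ on $X$ which maximizes $\prod_{x \in X} q(U_x)$. Every factor of this product is positive, so we may define $q_x$ to be $q$ conditioned on $U_x$.

\bigskip

\noindent{(1)} $\sum_{x \in X} q_x = |X|\,q$, and $q$ is supported on maximal elements of $X$.

\smallskip

The partial derivative of $\sum_x \log q(U_x)$ with respect to $q(u)$ is
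\[ f(u) = \sum_{x \in X \,:\, x \preceq u} \frac{1}{q(U_x)}. \]
By optimality, $f$ attains its maximum over $X$ at every point in the support of $q$. Since $u \prec u'$ implies $f(u) < f(u')$, these points are maximal. Moreover $\sum_u q(u)f(u) = |X|$, so the maximum of $f$ is $|X|$. Hence $\sum_x q_x(u) = q(u)f(u) = |X|\,q(u)$ for every $u \in X$.

\bigskip

\noindent{(2)} $\sum_{u \in X} q(u)t(u) \ge \bar{t}$.

\smallskip

We have $t(u) \ge t(x)$ for every $u \in U_x$, so $\sum_u q_x(u)t(u) \ge t(x)$. Now average over $x \in X$ and use (1).

\bigskip

\noindent{(3)} $\sum_{u \in X} q(u)\big(s(u) - t(u) - \ell(u)\big) \ge 0$.

\smallskip

Note that $s(u) - t(u) - \ell(u)$ is the sum of $K(u,x)$ over all $x \in X$ with $u \notin U_x$. Also, $K(u,x) \ge K(u,u')$ whenever $u' \in U_x$. So the sum in (3) equals
\begin{align*}
\sum_{x \in X} \sum_{u \in X \setminus U_x} q(u)K(u,x)
 &\ge \sum_{x \in X} \sum_{u \in X \setminus U_x} \sum_{u' \in X} q(u)q_x(u')K(u,u') \\
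 &= \sum_{x \in X} \sum_{u,u' \in X} q(u)q_x(u')K(u,u') \\
 &= |X| \sum_{u,u' \in X} q(u)q(u')K(u,u') = 0.
\end{align*}
The terms added in the second line sum to zero, because $K$ is skew-symmetric and $q_x$ is proportional to $q$ on $U_x$. The third line uses (1).

\bigskip

By (1), (2) and (3), some maximal element $u$ of $X$ satisfies $s(u) \ge \ell(u) + \bar{t}$. Being maximal, $u$ is comparable with exactly $\ell(u)$ other vertices of $X$. If $\bar{t} > 0$, then integrality gives $s(u) \ge \ell(u)+1$, so $b(u) \ge \ell(u)$ and we are done.

Suppose instead that $\bar{t} \le 0$. Reversing every edge of $D$ reverses $\succ$ and negates $s$ and $t$. The same argument therefore gives a minimal element $v$ of $X$, comparable with say $m$ other vertices of $X$, such that $-s(v) \ge m - \bar{t} \ge m$. Then $b(v) \ge m$, as required.
\quad\quad$\Box$

\section{The $k$th Power}

We use the following theorem of Fox, Keevash and Sudakov \cite{FKS}. (They prove it with the number of nonadjacent pairs in place of $n^2$.)

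\begin{theorem}\label{thm:FKS}
There is a constant $C > 0$ such that, for $k \ge 3$, every $n$ vertex digraph with girth greater than $k$ has a vertex ordering with at most $Cn^2/k^2$ backward edges.
\end{theorem}

Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY} combined a bound of this kind with the fact that every initial segment of an ordering of an Eulerian digraph has equally many entering and leaving edges. They deduced that an Eulerian digraph with $n$ vertices and $m \ge 1$ edges has girth $O(n^2/m)$. We apply their idea inside balls. Since $e(D^k) < n^2$, the result contains their girth bound, apart from the value of the constant.

\begin{theorem}
If $D$ is an Eulerian digraph with girth greater than $k \ge 1$, then $e(D^k) \ge c\,k\,e(D)$, where $c = 1/(4\sqrt{8C+18})$.
\end{theorem}

\noindent{\it Proof:} Since $c < \frac{1}{2}$, we may assume that $k \ge 3$, so $D$ is an oriented graph. By a \emph{neighbour} we mean an inneighbour or an outneighbour. For each vertex $u$, let $\kappa(u)$ be the largest integer such that $u$ belongs to a set $W$ in which every vertex has at least $\kappa(u)$ neighbours in $W$.

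\bigskip

\noindent{(1)} $\sum_u \kappa(u) \ge e(D)$.

\smallskip

Repeatedly delete a vertex with the fewest remaining neighbours. When $u$ is deleted, it has at most $\kappa(u)$ remaining neighbours, so at most $\kappa(u)$ edges are deleted with it.

\bigskip

\noindent{(2)} Every vertex $u$ has outdegree or indegree at least $2ck\,\kappa(u)$ in $D^k$.

\smallskip

Let $\kappa = \kappa(u)$ and let $W$ be a corresponding set. We may assume that $\kappa \ge 1$ and, by reversing all edges if necessary, that $u$ has at least $r = \lceil \kappa/2 \rceil$ outneighbours in $W$. Let $B_i$ be the set of vertices which can be reached from $u$ in at most $i$ steps. Set $w_i = |B_i \setminus B_{i-1}|$ and $b = |B_k|$. For some $1 \le i \le k-1$ we have $w_i + w_{i+1} \le \frac{2b}{k-1} \le \frac{3b}{k}$. At most $w_iw_{i+1} \le \frac{9b^2}{4k^2}$ edges leave $B_i$, and equally many enter it.

Order $B_i$ as in Theorem \ref{thm:FKS}, and let $Q$ be an initial segment containing exactly $r$ vertices of $W$. Each of these vertices has at least $\kappa - r + 1 \ge \kappa/2$ neighbours in $W \setminus Q$. So at least $\kappa^2/4$ edges have exactly one end in $Q$, and since $D$ is Eulerian, at least $\kappa^2/8$ edges enter $Q$. Every edge entering $Q$ either enters $B_i$ or is a backward edge of our ordering. Thus
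\[ \frac{\kappa^2}{8} \le \left( \frac{9}{4} + C \right) \frac{b^2}{k^2}, \]
which says that $b \ge 4ck\kappa$. The outdegree of $u$ in $D^k$ is $b - 1 \ge b/2$, and (2) follows.

\bigskip

Summing (2) over all vertices and using (1) gives $2e(D^k) \ge 2ck\,e(D)$.
\quad\quad$\Box$

\section*{Appendix}

We now give the construction promised in the introduction. Let $D$ be an oriented graph on $n$ vertices, and set
\[ \alpha(v) = \min\{d^+(v), d^-(v)\} \qquad \mbox{and} \qquad \mu = \sum_v \alpha(v). \]
The numbers $d^+(v) - \alpha(v)$ and the numbers $d^-(v) - \alpha(v)$ both sum to $e(D) - \mu$. So we may choose nonnegative integers $m(u,v)$ with
\[ \sum_v m(u,v) = d^+(u) - \alpha(u) \qquad \mbox{and} \qquad \sum_u m(u,v) = d^-(v) - \alpha(v). \]
Let $N$ be a positive integer no smaller than any $m(u,v)$, and let $\ell \ge 3$. For each $i \in \mathbb{Z}_{\ell}$ take a layer $L_i$ consisting of $N$ disjoint copies of $D$, and add all edges from $L_i$ to $L_{i+1}$. Then, for all $u$, $v$ and $i$, delete an $m(u,v)$-regular bipartite graph between the $N$ copies of $u$ in $L_i$ and the $N$ copies of $v$ in $L_{i+1}$. Call the resulting oriented graph $G$.

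Each copy of $v$ has indegree and outdegree $Nn + \alpha(v)$, so $G$ is Eulerian. If $k < \ell$, then a directed path of length at most $k$ either stays within one copy of $D$ or ends in one of the next $k$ layers. Hence
\[ e(G) = \ell(N^2n^2 + N\mu) \qquad \mbox{and} \qquad e(G^k) \le \ell\big(kN^2n^2 + Ne(D^k)\big). \]
For $k=2$ this gives $e(G^2) - 2e(G) \le \ell N (e(D^2) - 2\mu)$. So Conjecture \ref{conj:SJ} implies inequality (\ref{eq:min}) for every oriented graph, and the converse is immediate.

Next let $D$ be the transitive tournament on $2r$ vertices, so that $\mu = r(r-1)$ and $e(D^k) = r(2r-1)$. For $1 \le i \le r$, let $u_i$ and $v_i$ be the vertices at which $d^+ - d^-$ equals $2i-1$ and $-(2i-1)$, respectively. We may take $m(u_i,v_j) = 2$ when $i+j > r+1$ and $m(u_i,v_j) = 1$ when $i+j = r+1$, with all other values zero, and $N = 2$. Since $D$ is acyclic, $G$ has girth at least $\ell$. For every $\ell > k$ we obtain
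\[ \frac{e(G^k)}{e(G)} \le \frac{16kr^2 + 2r(2r-1)}{16r^2 + 2r(r-1)}, \]
and the right side tends to $\frac{8k+2}{9}$ as $r$ tends to infinity.

\end{document}
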